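\documentclass{amsart}
\usepackage{amssymb,stmaryrd,microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dr}{\mathbf{d}}
\newcommand{\sch}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\Cb}{\overline{C}}
\newcommand{\m}{\mathsf{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Double Lie algebroids and matched pairs]{Double Lie algebroids and
matched pairs\\ of $2$-representations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gracia-Saz, Jotz Lean, Mackenzie and
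Mehta that two VB-algebroid structures on a split double vector bundle form a
double Lie algebroid exactly when their $2$-term representations up to homotopy
form a matched pair. One representation is a Schouten bracket and the other is a
differential, on the same algebra. The failure of the Lie bialgebroid condition
is a biderivation of this algebra, and its values on generators are the matched
pair equations.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\label{sect:intro}

A double Lie groupoid can be differentiated in each of its two directions. The
result is a double vector bundle $(D;A,B;M)$ whose four sides are Lie algebroids
\cite{Mackenzie92,Mackenzie00}. Mackenzie \cite{Mackenzie11} expressed the
compatibility of these structures through the two duals of $D$. They give rise
to a dual pair of Lie algebroids $E$, $F$ over the dual $C^*$ of the core, and
$D$ is called a double Lie algebroid when $(E,F)$ is a Lie bialgebroid.

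This condition is intrinsic, but awkward to test. Gracia-Saz, Jotz Lean,
Mackenzie and Mehta \cite{GJMM} made it explicit. A linear splitting turns the
two Lie algebroid structures on $D$ into $2$-term representations up to
homotopy, or \emph{$2$-representations}, of $A$ and of $B$ \cite{GrMe10}. The
main theorem of \cite{GJMM} says that $D$ is a double Lie algebroid if and only
if these satisfy nine equations, (M1) to (M9) below. The equations have since
served as a working definition \cite{Jotz19,JoMa21}.

The purpose of this paper is to prove that theorem briefly. We work in the
algebra $\Gamma(\wedge E)$, which is generated by affine functions $s$ on $C^*$,
sections $a$ of $A$ and sections $\beta$ of $B^*$. On these generators the
Schouten bracket of $E$ is the $2$-representation of $A$, and the differential
$\dr$ of $F$ is the $2$-representation of $B$:
\[
\dr\beta=\dr_B\beta,\qquad \dr s=\nabla s+\partial_As,\qquad
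\dr a=\nabla a-R_Ba.
\]
The failure $\Delta(u,v)$ of $\dr$ to be a derivation of the bracket is itself a
derivation in $u$ and in $v$. So there are six pairs of generators to examine.
One is trivial, and the other five give the nine equations:
\[
\begin{array}{c|c|c|c|c}
(s_1,s_2)&(a,s)&(a_1,a_2)&(\beta,s)&(a,\beta)\\ \hline
\text{(M1), (M2)}&\text{(M3), (M5), (M6)}&\text{(M7), (M9)}&
\text{(M4)}&\text{(M8)}
\end{array}
\]

The proof in \cite[\S4]{GJMM} also uses generating sections. It first derives a
three-part criterion for Lie bialgebroids, the dual $2$-representations and a
table of mixed Lie derivatives. It then tests the main identity case by case on
two sections of $E$ and two sections of $F$. Here the Leibniz rule for $\Delta$
replaces the criterion. Once $\dr$ is known, $F$ is not used again, so the mixed
Lie derivatives and the four-argument cases do not arise.

There are two other approaches. Voronov \cite{Voronov12} proved that Mackenzie's
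condition is the commutation of two homological vector fields on a supermanifold
built from $D$; as noted in \cite{GJMM}, his coordinate equations parallel
(M1)--(M9). Meinrenken and Pike \cite{MePi21} proved a classical version, with
commuting differentials on a Weil algebra. To reach (M1)--(M9) by either route
one has to transport the condition to a new algebra, which is the main theorem
in each case, and then expand a commutator on generators. We make one such
expansion, in the algebra where the condition is defined, and need no transport.

The tools we use are not new. The description of Lie bialgebroids by a
derivation of the full Schouten bracket is due to Kosmann-Schwarzbach
\cite{Kosmann95}. That the differential of a split VB-algebroid is a
$2$-representation is the idea of \cite{GrMe10}, and graded Lie algebroids with
a compatible differential are Mehta's $Q$-algebroids \cite{Mehta09}. Testing a
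derivation identity on generators is standard in graded geometry. Besides
\cite{Voronov12,MePi21}, the closest instance is Jotz Lean's description of
split Poisson Lie $2$-algebroids by matched pairs \cite{Jotz20}. Our
contribution is the direct argument, and the formulas for $\Delta$ in
Proposition \ref{prop:values}.

The definitions are collected in \S\ref{sect:background}, and the theorem is
stated in \S\ref{sect:main}. The whole proof is in \S\ref{sect:proof}. It
assumes only the definitions and the Leibniz rules for the Schouten bracket and
the Lie algebroid differential.

\section{Background and definitions}
\label{sect:background}

Throughout, $f$ is a function on $M$, and $a$, $b$, $c$, $\alpha$, $\beta$ are
sections (or elements) of $A$, $B$, $C$, $A^*$, $B^*$. Pullbacks of functions
are left out of the notation. For a section $\xi$ of a vector bundle, $\ell_\xi$
is the corresponding linear function on the dual bundle.

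\subsection{Double vector bundles, splittings and duals}
Let $(D;A,B;M)$ be a double vector bundle with core $C$; see
\cite[Chapter 9]{Mackenzie05}. A \textbf{linear splitting} amounts to an
identification
\[
D=A\times_MB\times_MC
\]
under which $D\to B$ and $D\to A$ are the pullbacks of $A\oplus C$ and
$B\oplus C$. We fix one. For $a\in\Gamma(A)$, $c\in\Gamma(C)$ and
$\phi\in\Gamma(\Hom(B,C))$, define sections of $D\to B$ by
\[
\sigma_A(a)\colon b\mapsto(a,b,0),\qquad
c^\dagger\colon b\mapsto(0,b,c),\qquad
\widetilde\phi\colon b\mapsto(0,b,\phi(b)).
\]
The $c^\dagger$ are the \textbf{core sections}, and the sums
$\sigma_A(a)+\widetilde\phi$ are the \textbf{linear sections}.

The duals of $D$ over $A$ and over $B$ are
\[
D^*_A=A\times_MB^*\times_MC^*,\qquad D^*_B=B\times_MA^*\times_MC^*.
\]
Both are also vector bundles over $C^*$, namely the pullbacks of $A\oplus B^*$
and $B\oplus A^*$. As such they are dual to each other. The canonical pairing of
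$\Phi\in D^*_A$ with $\Psi\in D^*_B$ is
$\langle\Phi,x\rangle-\langle\Psi,x\rangle$, for any $x\in D$ on which both can
be evaluated. In the splitting it reads
\begin{equation}\label{eq:canonical}
\langle\!\langle(a,\beta,\gamma),(b,\alpha,\gamma)\rangle\!\rangle
=\beta(b)-\alpha(a).
\end{equation}

\subsection{VB-algebroids and double Lie algebroids}
\label{subsect:dla}
Let $E\to N$ be a Lie algebroid with anchor $\rho$. Its \textbf{Schouten
bracket} on $\Gamma(\wedge E)$ extends the bracket of sections and satisfies
$\sch{X}{g}=\rho(X)g$ for $X\in\Gamma(E)$ and $g\in C^\infty(N)$. Moreover
\[
\sch{u}{v}=-(-1)^{(|u|-1)(|v|-1)}\sch{v}{u},
\]
and $\sch{u}{\cdot\,}$ is a derivation of degree $|u|-1$ of the wedge product.
A Lie algebroid $F$ dual to $E$ has a differential $\dr$, which is a derivation
of degree $1$ of the same algebra. The pair $(E,F)$ is a \textbf{Lie
bialgebroid} \cite{MaXu94,Kosmann95} if
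\begin{equation}\label{eq:Delta}
\Delta(u,v):=\dr\sch{u}{v}-\sch{\dr u}{v}-(-1)^{|u|-1}\sch{u}{\dr v}
\end{equation}
vanishes for all homogeneous $u,v\in\Gamma(\wedge E)$. This is often required
only for $u,v\in\Gamma(E)$; Remark \ref{rmk:rank} compares the two forms.
Changing the sign of the pairing replaces $\dr$ by $-\dr$ and has no effect on
the condition.

A Lie algebroid structure on $D\to B$ is a \textbf{VB-algebroid} if its anchor
$\Theta\colon D\to TB$ is a morphism of double vector bundles, linear sections
are closed under the bracket, the bracket of a linear and a core section is a
core section, and core sections commute. It covers a Lie algebroid structure on
$A$, with anchor $\rho_A$. The dual $D^*_B$ carries the Poisson bracket
\begin{equation}\label{eq:LP}
\{\ell_\xi,\ell_\eta\}=\ell_{[\xi,\eta]},\qquad
\{\ell_\xi,g\}=\Theta(\xi)g,\qquad \{g,h\}=0,
\end{equation}
for sections $\xi,\eta$ of $D\to B$ and $g,h\in C^\infty(B)$. This bracket is
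also linear over $C^*$ \cite[\S3]{Mackenzie11}. Hence the dual $E$ of
$D^*_B\to C^*$ is a Lie algebroid. Its sections are the functions on $D^*_B$
that are linear over $C^*$, and its bracket and anchor are given by
$\{\cdot\,,\cdot\}$. In the same way, a VB-algebroid structure on $D\to A$ makes
the dual $F$ of $D^*_A\to C^*$ a Lie algebroid.

\begin{definition}[\cite{Mackenzie11}]\label{def:dla}
A double vector bundle with VB-algebroid structures on $D\to B$ and on $D\to A$
is a \textbf{double Lie algebroid} if $(E,F)$, with the duality given by
\eqref{eq:canonical}, is a Lie bialgebroid.
\end{definition}

\subsection{Representations up to homotopy}
A \textbf{$2$-representation} \cite{ArCr12,GrMe10} of $A$ on a bundle map
$\partial_B\colon C\to B$ consists of $A$-connections $\nabla$ on $C$ and on $B$
that commute with $\partial_B$, and a form $R_A\in\Omega^2(A,\Hom(B,C))$. The
curvatures are required to be $R_A\circ\partial_B$ and $\partial_B\circ R_A$,
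and $\dr_\nabla R_A=0$. Here $\dr_\nabla$ is given by the Koszul formula. We
write $\nabla$ also for the induced connections on duals and tensor products.

Gracia-Saz and Mehta \cite{GrMe10} showed that VB-algebroid structures on the
split bundle $D\to B$ over a Lie algebroid $A$ correspond bijectively to such
$2$-representations, through the formulas
\begin{equation}\label{eq:VB}
\begin{gathered}
\Theta(\sigma_A(a))f=\rho_A(a)f,\qquad
\Theta(\sigma_A(a))\ell_\beta=\ell_{\nabla_a\beta},\\
\Theta(c^\dagger)f=0,\qquad
\Theta(c^\dagger)\ell_\beta=\beta(\partial_Bc),\qquad
[c_1^\dagger,c_2^\dagger]=0,\\
[\sigma_A(a),c^\dagger]=(\nabla_ac)^\dagger,\qquad
[\sigma_A(a_1),\sigma_A(a_2)]=\sigma_A[a_1,a_2]-\widetilde{R_A(a_1,a_2)}.
\end{gathered}
\end{equation}
With $A$ and $B$ exchanged, a VB-algebroid structure on $D\to A$ corresponds to
a $2$-representation of $B$ on $\partial_A\colon C\to A$, with
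$R_B\in\Omega^2(B,\Hom(A,C))$. The arguments of $\nabla$ show which of the four
connections is meant.

\section{Main theorem and examples}
\label{sect:main}

\subsection{Matched pairs and the statement}
We keep the numbering of the equations in \cite{GJMM}.

\begin{definition}[\cite{GJMM}]\label{def:matched}
A $2$-representation of $A$ on $\partial_B\colon C\to B$ and a
$2$-representation of $B$ on $\partial_A\colon C\to A$ form a \textbf{matched
pair} if, for all sections,
\begin{enumerate}
\item[(M1)] $\rho_A(\partial_Ac)=\rho_B(\partial_Bc)$,
\item[(M2)] $\nabla_{\partial_Ac_1}c_2-\nabla_{\partial_Bc_2}c_1
 =-\nabla_{\partial_Ac_2}c_1+\nabla_{\partial_Bc_1}c_2$,
\item[(M3)] $[a,\partial_Ac]=\partial_A(\nabla_ac)-\nabla_{\partial_Bc}a$,
\item[(M4)] $[b,\partial_Bc]=\partial_B(\nabla_bc)-\nabla_{\partial_Ac}b$,
\item[(M5)] $[\rho_A(a),\rho_B(b)]=\rho_B(\nabla_ab)-\rho_A(\nabla_ba)$,
\item[(M6)] $\nabla_b\nabla_ac-\nabla_a\nabla_bc-\nabla_{\nabla_ba}c
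 +\nabla_{\nabla_ab}c=R_B(b,\partial_Bc)a-R_A(a,\partial_Ac)b$,
\item[(M7)] $\partial_A(R_A(a_1,a_2)b)=-\nabla_b[a_1,a_2]+[\nabla_ba_1,a_2]
 +[a_1,\nabla_ba_2]+\nabla_{\nabla_{a_2}b}a_1-\nabla_{\nabla_{a_1}b}a_2$,
\item[(M8)] $\partial_B(R_B(b_1,b_2)a)=-\nabla_a[b_1,b_2]+[\nabla_ab_1,b_2]
 +[b_1,\nabla_ab_2]+\nabla_{\nabla_{b_2}a}b_1-\nabla_{\nabla_{b_1}a}b_2$,
\item[(M9)] $\dr_\nabla R_B=\dr_\nabla R_A$ in
 $\Gamma(\wedge^2A^*\otimes\wedge^2B^*\otimes C)$.
\end{enumerate}
In {\rm (M9)} we regard $R_B$ as an element of
$\Omega^1(A,\wedge^2B^*\otimes C)$ and $R_A$ as an element of
$\Omega^1(B,\wedge^2A^*\otimes C)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.4]{GJMM}}]\label{main}
Suppose that $D\to B$ and $D\to A$ are VB-algebroids, and fix any linear
splitting of $D$. Then $D$ is a double Lie algebroid if and only if the
$2$-representations of $A$ and of $B$ determined by the splitting form a matched
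pair.
\end{theorem}

\begin{remark}
Exchanging $A$ and $B$ exchanges $E$ and $F$ and preserves the list (M1)--(M9),
so the order of the pair in Definition \ref{def:dla} is immaterial. Later
accounts such as \cite{Jotz19} omit (M1) and (M5). These follow from (M2) and
(M7) on multiplying $c_2$, respectively $a_2$, by a function.
\end{remark}

\subsection{Two degenerate cases}

\begin{example}
For $C=0$ only (M5), (M7) and (M8) remain, and they define a matched pair of Lie
algebroids \cite{Lu97,Mokri97}. Theorem \ref{main} is then Mackenzie's
description of vacant double Lie algebroids \cite[\S6]{Mackenzie11}.
\end{example}

\begin{example}\label{ex:B0}
For $B=0$ the data are a flat $A$-connection on $C$ and an arbitrary bundle map
$\partial_A\colon C\to A$. Only (M1), (M2) and (M3) remain. They fail, for
instance, when $M=\R$, $A=C=TM$ and $\partial_A=\Id$, with the standard flat
connection, since then $\rho_A\circ\partial_A\neq0$.
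\end{example}

\section{Proof of the theorem}
\label{sect:proof}

We reduce the vanishing of $\Delta$ to generators in \S\ref{subsect:bider},
write down the bracket and the differential in \S\ref{subsect:tables}, and
substitute in \S\ref{subsect:values}.

\subsection{Generators for Lie bialgebroids}
\label{subsect:bider}
In this subsection $E$ and $F$ are any two Lie algebroids in duality over a
manifold $N$. For $X,Y\in\Gamma(E)$ and $g,h\in C^\infty(N)$, skew-symmetry of
the bracket turns \eqref{eq:Delta} into
\begin{equation}\label{eq:low}
\begin{aligned}
\Delta(g,h)&=\sch{g}{\dr h}+\sch{h}{\dr g},\\
\Delta(X,g)&=\dr\sch{X}{g}-\sch{X}{\dr g}-\sch{g}{\dr X},\\
\Delta(X,Y)&=\dr\sch{X}{Y}-\sch{X}{\dr Y}+\sch{Y}{\dr X}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:generators}
Let $\mathcal S$ consist of functions whose differentials span each cotangent
space of $N$, and of sections that span each fibre of $E$. If $\Delta$ vanishes
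on $\mathcal S\times\mathcal S$, then $\Delta=0$.
\end{lemma}

\begin{proof}
A derivation of $\Gamma(\wedge E)$ that kills $\mathcal S$ is zero. Indeed, on
functions it is a $\wedge E$-valued vector field, which must vanish. It is
therefore $C^\infty(N)$-linear, and so it kills all sections of $E$.

Now $\Delta(u,\cdot)$ is the graded commutator of the derivations $\dr$ and
$\sch{u}{\cdot\,}$, minus the derivation $\sch{\dr u}{\cdot\,}$. So it is a
derivation, and it is zero for $u\in\mathcal S$. Skew-symmetry of the bracket
gives $\Delta(v,u)=\pm\Delta(u,v)$. Hence for every $v$ the derivation
$\Delta(v,\cdot)$ kills $\mathcal S$, and is zero.
\end{proof}

\begin{remark}\label{rmk:rank}
Suppose that $\Delta$ vanishes on pairs of sections of $E$. Then
$0=\Delta(X,gY)=\Delta(X,g)\wedge Y$ for all $Y$. If the rank of $E$ is not $1$,
this forces $\Delta(X,g)=0$. Then $0=\Delta(g,hX)=\Delta(g,h)X$, and so
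$\Delta=0$. Thus the condition on sections, which is the one stated in
\cite{GJMM}, agrees with ours except in rank $1$. In that rank it is vacuous and
must be supplemented by the identities involving functions, which the proof in
\cite{GJMM} uses in all ranks. Without them, the last case of Example
\ref{ex:B0} would contradict the theorem.
\end{remark}

\subsection{The bracket and the differential on generators}
\label{subsect:tables}
We return to $D$, with $N=C^*$. Put $\Cb=(M\times\R)\oplus C$, and regard a
section $s=f+c$ of $\Cb$ as the affine function $f+\ell_c$ on $C^*$. Extend the
connections and the maps $\partial_A$, $\partial_B$ from $C$ to $\Cb$ by
\[
\nabla_af=\rho_A(a)f,\qquad\nabla_bf=\rho_B(b)f,\qquad
\partial_Af=0,\qquad\partial_Bf=0.
\]
This lets us treat $f$ and $c$ together.

The bundle $E$ is the pullback of $A\oplus B^*$ to $C^*$, where $a$ and $\beta$
stand for the functions on $D^*_B$ with values $\alpha(a)$ and $\beta(b)$ at
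$(b,\alpha,\gamma)$. Thus the elements $s$, $a$, $\beta$ form a set $\mathcal S$
as in Lemma \ref{lem:generators}. The maps $\omega\otimes s\mapsto s\,\omega$
and $\omega\otimes a\mapsto\omega\wedge a$, for $\omega\in\Omega(B)$, give an
embedding
\begin{equation}\label{eq:embed}
\Omega(B,\Cb)\oplus\Omega(B,A)\subseteq\Gamma(\wedge E).
\end{equation}
For example, $R_A(a_1,a_2)$ lies in $\Omega^1(B,C)$, and the forms
\[
\nabla s\colon b\mapsto\nabla_bs,\qquad \nabla a\colon b\mapsto\nabla_ba,\qquad
R_Ba\colon(b_1,b_2)\mapsto R_B(b_1,b_2)a
\]
lie in $\Omega^1(B,\Cb)$, $\Omega^1(B,A)$ and $\Omega^2(B,C)$.

\begin{lemma}\label{lem:tables}
The Schouten bracket of $E$ and the differential of $F$ satisfy
\begin{gather}
\begin{gathered}
\sch{a}{s}=\nabla_as,\qquad \sch{a}{\beta}=\nabla_a\beta,\qquad
\sch{a_1}{a_2}=[a_1,a_2]-R_A(a_1,a_2),\\
\sch{s}{\beta}=\beta(\partial_Bs),\qquad \sch{s_1}{s_2}=0,\qquad
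\sch{\beta_1}{\beta_2}=0,
\end{gathered}\label{eq:bracket}\\
\dr s=\nabla s+\partial_As,\qquad \dr\beta=\dr_B\beta,\qquad
\dr a=\nabla a-R_Ba,\label{eq:diff}
\end{gather}
where $\dr_B$ is the differential of the Lie algebroid $B$.
\end{lemma}

\begin{proof}
As functions on $D^*_B$ we have $a=\ell_{\sigma_A(a)}$, $c=\ell_{c^\dagger}$ and
$\phi=\ell_{\widetilde\phi}$ for $\phi\in\Omega^1(B,C)$, while $f$ and $\beta$
are pulled back from $B$. So \eqref{eq:bracket} is \eqref{eq:VB} inserted in
\eqref{eq:LP}.

Likewise $F$ is spanned by sections $b$ and $\alpha$, and its bracket is
\eqref{eq:bracket} with $A$ and $B$ exchanged. By \eqref{eq:canonical}, the
pairing of $E$ with $F$ is
\[
\langle\beta,b\rangle=\beta(b),\qquad\langle a,\alpha\rangle=-\alpha(a),\qquad
\langle a,b\rangle=\langle\beta,\alpha\rangle=0.
\]
Hence $\langle\dr s,b\rangle=\nabla_bs$ and
$\langle\dr s,\alpha\rangle=-\alpha(\partial_As)
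=\langle\partial_As,\alpha\rangle$, which gives $\dr s$. For $\dr\beta$ and
$\dr a$ use the Koszul formula
\[
\dr X(\xi,\eta)=\rho_F(\xi)\langle X,\eta\rangle-\rho_F(\eta)\langle X,\xi\rangle
-\langle X,[\xi,\eta]_F\rangle.
\]
Since $\rho_F(\alpha)$ kills functions on $M$, the values are
\[
\begin{array}{c|ccc}
&(b_1,b_2)&(b,\alpha)&(\alpha_1,\alpha_2)\\ \hline
\dr\beta&\dr_B\beta(b_1,b_2)&0&0\\
\dr a&-R_B(b_1,b_2)a&-\alpha(\nabla_ba)&0
\end{array}
\]
These are also the values of $\dr_B\beta$ and $\nabla a-R_Ba$.
\end{proof}

We extend these formulas to products by the Leibniz rule. Let
$\omega\in\Omega(B,\Cb)$, $\theta\in\Omega^1(B,A)$ and $\phi\in\Omega^1(B,C)$.
Taking $\omega$ to be a product of an $s$ and some $\beta$'s,
$\theta=\beta'\wedge a'$ and $\phi=c\,\beta'$, we read off
\begin{equation}\label{eq:rules}
\begin{aligned}
\sch{s}{\omega}&=\iota_{\partial_Bs}\omega,&\qquad
\sch{s}{\theta}&=\theta(\partial_Bs)+\nabla_\theta s,\\
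\sch{\beta}{\omega}&=-\beta\circ\partial_B\circ\omega,&
\sch{\beta}{\theta}&=-\nabla_\theta\beta,\\
\sch{a}{\omega}&=\nabla_a\omega,&
\sch{a}{\theta}&=L_a\theta-R_A(a,\theta),\\
\dr\phi&=\dr_\nabla\phi-\partial_A\circ\phi.
\end{aligned}
\end{equation}
Here $(L_a\theta)(b)=[a,\theta b]-\theta(\nabla_ab)$. For an expression $K(a')$
that is $C^\infty(M)$-linear in $a'$, we have put
$K(\beta'\wedge a')=\beta'\wedge K(a')$. That is,
$(\nabla_\theta s)(b)=\nabla_{\theta b}s$ and
\begin{align*}
(\nabla_\theta\beta)(b_1,b_2)&=(\nabla_{\theta b_1}\beta)(b_2)
 -(\nabla_{\theta b_2}\beta)(b_1),\\
R_A(a,\theta)(b_1,b_2)&=R_A(a,\theta b_1)b_2-R_A(a,\theta b_2)b_1.
\end{align*}

\subsection{The Lie bialgebroid condition on generators}
\label{subsect:values}
Write $\m_k$ for the left side of (M$k$) minus its right side. In particular
$\m_1(c)$ and $\m_5(a,b)$ are vector fields on $M$.

\begin{proposition}\label{prop:values}
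For any two VB-algebroid structures on $D\to B$ and $D\to A$,
\begin{enumerate}
\item[(i)] $\Delta(c,f)=-\m_1(c)f$ and $\Delta(c_1,c_2)=-\m_2(c_1,c_2)$;
\item[(ii)] $\Delta(a,f)=-\m_5(a,\cdot)f$ and
 $\Delta(a,c)=-\m_3(a,c)+\m_6(a,\cdot,c)$;
\item[(iii)] $\Delta(a_1,a_2)=\m_7(a_1,a_2,\cdot)+\m_9(a_1,a_2)$;
\item[(iv)] $\Delta(\beta,c)$ is the element
 $b\mapsto\m_1(c)(\beta(b))-\beta(\m_4(b,c))$ of $\Omega^1(B)$;
\item[(v)] $\Delta(a,\beta)$ is the element of $\Omega^2(B)$ given by
\[
(b_1,b_2)\mapsto\beta(\m_8(b_1,b_2,a))-\m_5(a,b_1)(\beta(b_2))
+\m_5(a,b_2)(\beta(b_1)).
\]
\end{enumerate}
The remaining values $\Delta(f_1,f_2)$, $\Delta(\beta,f)$ and
$\Delta(\beta_1,\beta_2)$ are zero.
\end{proposition}

\begin{proof}
The last assertion holds because $\Omega(B)$ is preserved by $\dr$ and the
bracket vanishes on it. In the other cases we substitute \eqref{eq:bracket},
\eqref{eq:diff} and \eqref{eq:rules} in \eqref{eq:low}.

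\smallskip
(i) We have
$\sch{s_1}{\dr s_2}=\nabla_{\partial_Bs_1}s_2-\nabla_{\partial_As_2}s_1$.
Adding the same expression with $s_1$ and $s_2$ exchanged gives $-\m_2(c_1,c_2)$
for $(s_1,s_2)=(c_1,c_2)$, and $-\m_1(c)f$ for $(s_1,s_2)=(c,f)$.

\smallskip
(ii) The three terms of $\Delta(a,s)$ are
\begin{align*}
\dr\sch{a}{s}&=\partial_A(\nabla_as)+\nabla(\nabla_as),\\
-\sch{a}{\dr s}&=-[a,\partial_As]-\nabla_a(\nabla s)+R_A(a,\partial_As),\\
-\sch{s}{\dr a}&=-\nabla_{\partial_Bs}a-\nabla_{\nabla a}s
 +\iota_{\partial_Bs}(R_Ba).
\end{align*}
The first terms on the right lie in $\Gamma(A)$. They add up to $-\m_3(a,c)$ for
$s=c$, and vanish for $s=f$. The other terms lie in $\Omega^1(B,\Cb)$, and their
sum takes $b$ to
\[
\nabla_b\nabla_as-\nabla_a\nabla_bs+\nabla_{\nabla_ab}s+R_A(a,\partial_As)b
-\nabla_{\nabla_ba}s-R_B(b,\partial_Bs)a.
\]
This is $\m_6(a,b,c)$ for $s=c$, and $-\m_5(a,b)f$ for $s=f$.

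\smallskip
(iii) The three terms of $\Delta(a_1,a_2)$ are
\begin{align*}
\dr\sch{a_1}{a_2}&=\nabla[a_1,a_2]+\partial_A\circ R_A(a_1,a_2)
 -R_B[a_1,a_2]-\dr_\nabla(R_A(a_1,a_2)),\\
-\sch{a_1}{\dr a_2}&=-L_{a_1}(\nabla a_2)+\nabla_{a_1}(R_Ba_2)
 +R_A(a_1,\nabla a_2),\\
\sch{a_2}{\dr a_1}&=L_{a_2}(\nabla a_1)-\nabla_{a_2}(R_Ba_1)
 -R_A(a_2,\nabla a_1).
\end{align*}
The last two terms of each line lie in $\Omega^2(B,C)$. By the Koszul formula,
the three containing $R_B$ add up to $\dr_\nabla R_B$ and the three containing
$R_A$ add up to $-\dr_\nabla R_A$, both evaluated on $(a_1,a_2)$. Together they
give $\m_9(a_1,a_2)$. The other terms lie in $\Omega^1(B,A)$, and their sum
takes $b$ to
\[
\nabla_b[a_1,a_2]+\partial_A(R_A(a_1,a_2)b)-[a_1,\nabla_ba_2]
+\nabla_{\nabla_{a_1}b}a_2+[a_2,\nabla_ba_1]-\nabla_{\nabla_{a_2}b}a_1,
\]
which is $\m_7(a_1,a_2,b)$.

\smallskip
(iv) We have
\[
\Delta(\beta,c)=-\dr_B(\beta(\partial_Bc))-\iota_{\partial_Bc}\dr_B\beta
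+\nabla_{\partial_Ac}\beta+\beta\circ\partial_B\circ\nabla c.
\]
The first two terms are minus the Lie derivative of $\beta$ along $\partial_Bc$.
So the value on $b$ is
\[
\bigl(\rho_A(\partial_Ac)-\rho_B(\partial_Bc)\bigr)(\beta(b))
+\beta\bigl([\partial_Bc,b]-\nabla_{\partial_Ac}b+\partial_B(\nabla_bc)\bigr),
\]
as claimed.

\smallskip
(v) We have
\[
\Delta(a,\beta)=(\dr_B\nabla_a\beta-\nabla_a\dr_B\beta)-\nabla_{\nabla a}\beta
+\beta\circ\partial_B\circ R_Ba.
\]
Evaluate on $(b_1,b_2)$ and expand the first summand by the Koszul formula. The
derivatives of $\beta([b_1,b_2])$, $\beta(\nabla_ab_1)$ and
$\beta(\nabla_ab_2)$ each occur twice, with opposite signs. With
$P(b)=[\rho_B(b),\rho_A(a)]+\rho_B(\nabla_ab)$, what is left is
\[
P(b_1)(\beta(b_2))-P(b_2)(\beta(b_1))
+\beta\bigl(\nabla_a[b_1,b_2]-[\nabla_ab_1,b_2]-[b_1,\nabla_ab_2]\bigr).
\]
The other two summands contribute
\begin{multline*}
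-\rho_A(\nabla_{b_1}a)(\beta(b_2))+\rho_A(\nabla_{b_2}a)(\beta(b_1))\\
+\beta\bigl(\nabla_{\nabla_{b_1}a}b_2-\nabla_{\nabla_{b_2}a}b_1
+\partial_B(R_B(b_1,b_2)a)\bigr).
\end{multline*}
Since $P(b)-\rho_A(\nabla_ba)=-\m_5(a,b)$, the total is as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\m_1,\dots,\m_9$ vanish, then $\Delta$ vanishes on generators by Proposition
\ref{prop:values}, and $\Delta=0$ by Lemma \ref{lem:generators}.

Conversely, suppose that $\Delta=0$. The two terms of $\Delta(a,c)$ lie in
different summands of \eqref{eq:embed}, and so do those of $\Delta(a_1,a_2)$.
Hence (i), (ii) and (iii) give $\m_k=0$ for all $k\neq4,8$. Since $\beta$ is
arbitrary, (iv) and (v) then give $\m_4=0$ and $\m_8=0$.
\end{proof}

\end{document}
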